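\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Ags}{\mathit{Ags}}
\newcommand{\Acts}{\mathit{Acts}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\st}{\mathit{st}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\fst}{\mathit{first}}
\newcommand{\snd}{\mathit{second}}
\newcommand{\sink}{\mathit{over}}

\title{Finite-State Implementations of Knowledge-Based Specifications under Perfect Recall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a general condition under which a team of agents with
perfect recall can be replaced by finite automata. Specifications are
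arbitrary sentences of the epistemic $\mu$-calculus, and the agents are taken
to know the protocol. The \emph{depth} of a history is the length of the
longest non-repeating sequence of overlapping information sets in its common
knowledge class. We prove that, in every finite environment, a realizable
specification has a finite-state implementation unless each of its
implementations has a run on which the depth tends to infinity. Arbitrarily
slow growth can make infinite memory necessary. The theorem covers
hierarchical systems, where synthesis from such specifications is known to be
undecidable, as well as recurrently hierarchical systems and broadcast
systems. It applies to secrecy combined with liveness, and to knowledge-based
programs with temporal and common knowledge tests. In these systems
realizability is recursively enumerable, and it is decidable for safety
specifications. We also show that the memory required has no computable bound,
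even for LTL specifications in a fixed two-agent environment of bounded depth.
\end{abstract}

\section{Introduction}

Each component of a distributed system sees only part of the state, and many
requirements concern what can be inferred from such a partial view. A receiver
should come to know a message, an eavesdropper should never rule out any value
of a secret, and a coordinated action should wait for common knowledge. A
standard reading of these requirements credits the agents with \emph{perfect
recall} and with knowledge of the protocol \cite{FHMV95}. For a security
requirement, anything less underestimates the attacker. The program that is
eventually deployed, however, has finite memory. If a requirement can be met
at all, can it be met by finite automata?

For one agent and a temporal requirement the answer is yes
\cite{BL69,Rabin72}. For several agents it is no in general, and synthesis is
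undecidable \cite{PR79,PR90,Janin07}. Both decidability and finite-state
solutions return when the agents are ordered by how much they observe
\cite{PR90,KV01,FS05}. Knowledge in the specification changes this picture.
Van der Meyden and Vardi \cite{MV98} solved the case of one agent, and
conjectured that the hierarchical case is decidable. Van der Meyden and Wilke
\cite{MW05} refuted the conjecture, using one blind agent and one who sees
everything. Later work has accordingly given something up: negated knowledge,
private communication, knowledge of the protocol, or recall itself. The
epistemic strategy logic of Huang and van der Meyden \cite{HM14} takes the last
route. It expresses knowledge-based programs and nondeducibility properties,
but works with memoryless agents, although its authors point out that perfect
recall is the better model for security.

Nearly all known finite-state theorems in this area are by-products of decision
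procedures, and so say nothing once decidability is lost. To our knowledge, it
has not been settled whether infinite memory is ever needed even in the
two-agent hierarchy of \cite{MW05}.

Our contribution is a finite-state theorem that does not depend on
decidability. Consider the graph whose vertices are the information sets of the
agents at a given time, with an edge between any two that overlap. The
\emph{depth} of a history is the number of vertices on the longest simple path
in its connected component. We prove the following (Theorem~\ref{thm:main}).
\begin{quote}
Suppose that a protocol implements a sentence of the epistemic $\mu$-calculus,
and that the depth tends to infinity on none of its runs. Then the sentence has
a finite-state implementation.
\end{quote}
The environment is an arbitrary finite one. The sentence may combine liveness
with negated, distributed and common knowledge, and may refer to events that no
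agent observes. The components may grow exponentially, and the depth need only
return to some bound infinitely often, with a different bound on each run. No
allowance can be made for slow growth (Example~\ref{ex:pascal}).

It follows that infinite memory is never needed in a hierarchical system. The
same holds when the hierarchy is only restored from time to time, a case in
which finite-state solutions were previously known for observable temporal
objectives \cite{BMB18}. In such systems a search through finite-state designs
is a complete synthesis method, and it decides safety specifications such as
secrecy.

The proof avoids tree automata. It labels histories with ordinals that record
progress towards the liveness obligations, and then uses the theory of
better-quasi-orders to find, on every run, a component that can imitate an
earlier one without losing progress. This argument is not effective, and our
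second result is that it cannot be made so. There is a fixed two-agent
environment of depth at most $15$ in which realizability of LTL formulas is
undecidable (Theorem~\ref{thm:ltl}). Thus finite-state solutions can always
suffice while synthesis is undecidable, even without knowledge operators.

Section~\ref{sec:logic} defines the logic and states the main theorem.
Section~\ref{sec:apps} presents applications. Section~\ref{sec:synth} proves
the theorem and then gives upper and lower bounds for the decision problem.
Section~\ref{sec:concl} discusses related work and what remains open.

\section{A temporal epistemic fixpoint logic}\label{sec:logic}

\subsection{Environments and Protocols}

Let $\Ags=\{1,\dots,n\}$. Following \cite{HM14}, an \emph{environment} $E$
consists of a set $S$ of states, a set $I\subseteq S$ of initial states, a set
$\Acts_i$ of actions and an observation function $O_i$ on $S$ for each agent
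$i$, and a transition relation $s\xrightarrow{a}s'$ labelled by joint actions
$a\in\Acts=\prod_i\Acts_i$. All these sets are finite and nonempty, and every
state has a successor under every joint action. A \emph{proposition} is a
subset of $S\times\Acts$.

A \emph{protocol} $P$ gives, for each agent $i$, a function $P_i$ from nonempty
sequences of $i$'s observations to $\Acts_i$. It is \emph{finite-state} if each
$P_i$ is computed by a finite automaton with output. Nondeterministic protocols
can be represented by treating nonempty sets of actions as actions. For
$h=s_0\dots s_t$, let $O_i(h)=O_i(s_0)\dots O_i(s_t)$, and let $P(h)$ be the
joint action with components $P_i(O_i(h))$. We call $h$ a \emph{history} of
$P$, at \emph{time} $t$, if $s_0\in I$ and $s_j\xrightarrow{P(s_0\dots
s_j)}s_{j+1}$ for all $j<t$. A \emph{run} is an infinite sequence whose
nonempty finite prefixes are histories.

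The \emph{system} $\I(E,P)$ is the Kripke structure whose worlds are the
histories of $P$. A proposition $p$ holds at $h=s_0\dots s_t$ if
$(s_t,P(h))\in p$. The relation $\nxt$ leads from a history to its one-step
extensions. We write $h\sim_i h'$ if $O_i(h)=O_i(h')$. For nonempty
$G\subseteq\Ags$, the relation $\sim_G$ is the intersection of the $\sim_i$
with $i\in G$, and $[h]_G$ is the class of $h$. Note that these are the perfect
recall relations even when $P$ is finite-state.

\subsection{Syntax and Semantics}

The formulas of the epistemic $\mu$-calculus (compare \cite{BDE13}) are given
by
\[
\phi ::= p \mid X \mid \phi\wedge\phi \mid \phi\vee\phi \mid [R]\phi \mid
\langle R\rangle\phi \mid \mu X.\phi \mid \nu X.\phi ,
\]
where $p$ is a proposition, $X$ is a variable, and $R$ is $\nxt$ or one of the
relations $\sim_G$. They have their usual meaning in a Kripke structure. The
negation of a sentence is obtained by dualizing it. Distributed knowledge
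$D_G\phi$ is $[\sim_G]\phi$, knowledge $K_i\phi$ is $D_{\{i\}}\phi$, and common
knowledge $C_G\phi$ is $\nu X.\bigwedge_{i\in G}K_i(\phi\wedge X)$. By the
standard translation \cite{Dam94}, the logic also contains CTL$^*$ with these
operators, and can require all runs to satisfy a given LTL or $\omega$-regular
condition.

A protocol $P$ \emph{implements} a sentence $\phi$ if $\phi$ holds in $\I(E,P)$
at all histories of time $0$. The sentence is \emph{realizable} if it has an
implementation. Since knowledge ranges only over histories of $P$, the protocol
is common knowledge. In the notation of \cite{HM14}, our $D_G$ is the perfect
recall version of $D_{G\cup\sigma(\Ags)}$.

\subsection{Depth}

A \emph{view} is an agent $i$ together with a class of $\sim_i$. We use set
notation for views, but views of different agents are always counted as
distinct. A \emph{chain} is a sequence of pairwise distinct views in which
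consecutive views intersect, and its length is the number of views. A
\emph{component} is a class of the equivalence relation generated by all the
$\sim_i$. The \emph{depth} of a history is the greatest length of a chain
inside its component.

A protocol is \emph{shallow} if every run $s_0s_1\dots$ of it satisfies
\[
\liminf_{t\to\infty}\ \mathrm{depth}(s_0\dots s_t)<\infty .
\]
An environment is shallow if all its protocols are.

\begin{example}
Suppose that agent 1 observes nothing and agent 2 observes the state. All
histories of a given time form one component, which may have exponentially many
members. But it contains only one view of agent 1, and views of agent 2 do not
meet each other. The depth is therefore at most $3$. \qed
\end{example}

\begin{theorem}\label{thm:main}
Let $E$ be an environment and $\phi$ a sentence. If $\phi$ has a shallow
implementation $P$ in $E$, then it has a finite-state implementation. For any
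given $T$, this implementation can be chosen to agree with $P$ on all histories
of $P$ of time at most $T$.
\end{theorem}

The proof is in Section~\ref{sec:synth}. The next example shows that the
hypothesis cannot be replaced by any bound on the rate at which depth grows.

\begin{example}\label{ex:pascal}
There are three agents. Agent 3 observes nothing, and at each step either
causes a tick or waits. Agents 1 and 2 observe the ticks, and their actions are
bits that have no effect on the state. The environment may send a private
signal to agent 1 with the $x$-th tick, for one $x\geq1$ of its choice. If it
does so, it also signals agent 2, at tick $x$ or at tick $x+1$.

Under any protocol, the ticks occur at the same times on all runs. For $1\leq
x\leq m$, let $c_i(x,m)$ be the bit that agent $i$ plays on seeing the $m$-th
tick, if it was signalled at tick $x$. The specification asks for infinitely
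many ticks, and for
\begin{gather*}
c_1(x,m)=c_2(x,m),\qquad c_2(1,m)=c_2(m,m)=1,\\
c_2(x+1,m+1)=c_2(x+1,m)\oplus c_1(x,m)\quad (x<m).
\end{gather*}
Each equation compares bits played on a single run, and the whole specification
is expressible in LTL. Its only solution is $c_i(x,m)=\binom{m-1}{x-1}\bmod 2$.
For $x=2^j+1$, this has least eventual period $2^{j+1}$ as a function of $m$.
Under a finite-state protocol the ticks would be ultimately periodic, and the
eventual period of $c_1(x,\cdot)$ would be bounded independently of $x$. So
there is no finite-state implementation.

After $m$ ticks there are at most $2m+3$ views, and agent 3 may tick as rarely
as it likes. Hence, for every function $f$ tending to infinity, some
implementation has depth at most $\max(3,f(t))$ at every time $t$. \qed
\end{example}

\section{Applications}\label{sec:apps}

\subsection{Hierarchical Information and Broadcast}

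A history is \emph{hierarchical} if the $n$ views that contain it are linearly
ordered by inclusion \cite{BMB18}. The order may vary from one history to
another.

\begin{propn}\label{prop:hier}
Let $g\geq0$, and suppose that every history of $P$ of time $t\geq g$ has a
hierarchical prefix of time at least $t-g$. Then all histories of time at least
$g$ have depth less than $(|S|^g+1)^n$.
\end{propn}

\begin{proof}
For a view $v$ of time $t$ and $\tau\leq t$, let $v^\tau$ be the view of the
same agent that contains the time-$\tau$ prefixes of the members of $v$. Take a
chain $v_1,\dots,v_m$ at time $t\geq g$. Choose $h_j\in v_j\cap v_{j+1}$, and a
time $\tau_j\in[t-g,t]$ at which the prefix of $h_j$ is hierarchical. We claim
the following, for $\tau\leq t$.
\begin{quote}
If $\tau_j\geq\tau$ for all $j$ with $a\leq j<b$, then there is $l\in[a,b]$
such that $v_l^\tau$ contains the time-$\tau$ prefix of every member of
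$v_a\cup\dots\cup v_b$.
\end{quote}
We use downward induction on $\tau$. Cut $v_a,\dots,v_b$ into pieces at those
$h_j$ for which $\tau_j=\tau$. If $\tau=t$, each piece is a single view.
Otherwise the claim for $\tau+1$ applies to each piece. In either case, the
$e$-th piece has a member $v$ such that $U_e=v^\tau$ contains the time-$\tau$
prefixes of all histories in that piece.

Suppose that one of $U_1,\dots,U_e$, say $U$, contains the others. Both $U$ and
$U_{e+1}$ contain the time-$\tau$ prefix of the history at the next cut. That
prefix is hierarchical, so $U$ and $U_{e+1}$ are comparable. Thus one of the
$U_e$ contains all the others, which proves the claim.

Apply the claim to the whole chain with $\tau=t-g$, and let $i$ be the agent of
$v_l$. All views of $i$ on the chain extend the single view $v_l^{t-g}$, so
there are at most $|S|^g$ of them. Deleting them leaves at most $|S|^g+1$
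chains, each involving fewer agents. If $\ell_j$ is the greatest length of a
chain at time $t$ that involves at most $j$ agents, we obtain $\ell_0=0$ and
$\ell_j+1\leq(|S|^g+1)(\ell_{j-1}+1)$.
\end{proof}

\begin{cor}\label{cor:classes}
In each of the following cases $E$ is shallow, and so every realizable sentence
has a finite-state implementation.
\begin{enumerate}
\item Under every protocol, all histories are hierarchical. This includes the
hierarchical environments of \cite{MW05} and the pipelines of \cite{PR90}.
\item $E$ has \emph{recurring hierarchical information} \cite{BMB18}: when views
are formed among all paths of $E$ from $I$, under arbitrary actions, every
infinite path has infinitely many hierarchical prefixes.
\item As in broadcast environments \cite{Meyden96}, each agent's view is
determined by its initial observation and a sequence of observations made by
all agents.
\end{enumerate}
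\end{cor}

\begin{proof}
The first case is Proposition~\ref{prop:hier} with $g=0$. In the second, the
hierarchical paths form a regular language \cite{BMB18}. A sufficiently long
gap between hierarchical prefixes could therefore be pumped to an infinite one,
so the gaps are bounded. Inclusions between views are preserved on restricting
to the histories of a protocol, so Proposition~\ref{prop:hier} applies. In the
third case, a component contains at most $|S|$ views of each agent.
\end{proof}

\subsection{Information Forks}

For the simplest environments, the theorem gives an exact criterion. Call $E$
\emph{memoryless} if all states are initial, every state is a successor of
every state under every joint action, and each agent has at least two actions.

\begin{cor}\label{cor:fork}
In a memoryless environment, all realizable sentences have finite-state
implementations if and only if the partitions of $S$ induced by the $O_i$ are
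linearly ordered by refinement.
\end{cor}

\begin{proof}
If the partitions are linearly ordered, Corollary~\ref{cor:classes} applies.
Otherwise, after renaming the agents, there are states $b,b'$ distinguished by
agent 1 but not by agent 2, and states $a,a'$ distinguished by agent 2 but not
by agent 1. Regard each two-step block from $\{b,b'\}\{a,a'\}$ as a tick, with
$b'$ as the signal to agent 1 and $a'$ as the signal to agent 2. Impose the
equations of Example~\ref{ex:pascal} on the bits played at the ends of blocks,
on those runs that encode runs of that example. This $\omega$-regular condition
is realizable, and as before it has no finite-state implementation.
\end{proof}

This is the absence of information forks, which governs the decidability of
purely temporal synthesis \cite{FS05}. With knowledge in the specification it
no longer gives decidability, but it still determines when finite memory
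suffices.

\subsection{Computer Security Example: Secrecy with Delivery}

Suppose that the state contains a secret $s$ with finitely many values, and
that a receiver $\mathit{HR}$ must learn it while an attacker $\mathit{Lo}$
must not. The corresponding specification of \cite{HM14} becomes
\[
A\Box\bigwedge_{v}\neg K_{\mathit{Lo}}(s\neq v)\ \wedge\
A\Diamond\bigvee_{v}K_{\mathit{HR}}(s=v).
\]
It combines negated knowledge with liveness. Suppose that the agents'
observations are ordered by security level. By Corollary~\ref{cor:classes}, if
any protocol meets this specification, or its conjunction with any further
sentence, then a finite-state protocol does. The guarantee holds against an
attacker who knows the protocol and has unbounded memory. Realizability of the
secrecy conjunct together with any safety requirements is decidable, by
Theorem~\ref{thm:upper} below.

\subsection{Reasoning about Knowledge-Based Programs}

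A knowledge-based program \cite{FHMV97} associates with each action $a$ of each
agent $i$ a test $\theta_{i,a}$ of the form $K_i\psi$. A protocol implements
the program if, at every history, agent $i$ performs $a$ exactly when
$\theta_{i,a}$ holds. (For nondeterministic programs we use sets of actions, as
above.) We allow $\psi$ to be any sentence, so tests may refer to the future
and to common knowledge. As in \cite{HM14}, being an implementation is
expressed by a sentence, namely
\[
\mathbf{imp}=A\Box\bigwedge_{i,a}(\theta_{i,a}\Leftrightarrow
\mathit{does}_i(a)).
\]
We identify protocols that have the same histories and act alike on them.

\begin{cor}\label{cor:kbp}
Consider a knowledge-based program in a shallow environment.
\begin{enumerate}
\item If some implementation satisfies a sentence $\phi$, then some
finite-state implementation does.
\item If there are only finitely many implementations, then all are
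finite-state.
\item If there is exactly one implementation, then automata for it can be
computed, and it is decidable whether it satisfies a given sentence $\phi$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:main} to $\mathbf{imp}\wedge\phi$. For (2),
choose $T$ so that distinct implementations differ by time $T$. For (3), the
implementation satisfies $\phi$ just when $\mathbf{imp}\wedge\phi$ is
realizable. It fails to do so just when $\mathbf{imp}\wedge(p_s\Rightarrow
\neg\phi)$ is realizable for some $s\in I$, where $p_s$ says that the state is
$s$. Run the search of Theorem~\ref{thm:upper}(1) on these finitely many
sentences in parallel.
\end{proof}

Part (3) covers programs whose tests contain no temporal operators, mention
only states, and select exactly one action for each agent. Their implementation
is determined by induction on time. Such programs need not be finite-state in
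general \cite{Meyden96b}, but were known to be so in broadcast environments
\cite{Meyden96}.

\section{Synthesis}\label{sec:synth}

We first describe finite objects, called plans, that yield finite-state
protocols. We then prove an ordering lemma, and use it to extract a plan from
any shallow implementation.

\subsection{Plans}

A \emph{configuration} $H$ is a finite nonempty set of worlds with a map
$\st:H\to S$ and equivalence relations $\sim_i$, such that $w\sim_i w'$ implies
$O_i(\st(w))=O_i(\st(w'))$. The classes $[w]_G$, views, chains and components
are defined as before, and $H$ is \emph{connected} if it has one component.
Each component of a system is a connected configuration, with $\st$ giving the
last state. The histories of time $0$ form the \emph{initial configuration}
$H_I$.

A \emph{move} $c$ on $H$ assigns an action of agent $i$ to each view of $i$. It
determines a joint action $c(w)$ at each world. The \emph{successor} $H\cdot c$
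has as its worlds the pairs $(w,s)$ with $\st(w)\xrightarrow{c(w)}s$. We put
$\st(w,s)=s$, and $(w,s)\sim_i(w',s')$ if $w\sim_i w'$ and $O_i(s)=O_i(s')$.

A \emph{morphism} $f:H'\to H$ is a map that preserves $\st$ and satisfies
\[
f([w]_G)=[f(w)]_G \quad\text{for all $w\in H'$ and all nonempty
$G\subseteq\Ags$.}
\]
The equality matters here. One inclusion lets agents imitate the actions taken
in $H$. The other ensures that they do not come to know more than in $H$.

A \emph{plan} consists of a configuration $\Lambda$, a move $c$ on it, and
morphisms $f_0:H_I\to\Lambda$ and $f:\Lambda\cdot c\to\Lambda$. It makes
$\Lambda$ a finite Kripke structure, in which the $\nxt$-successors of $w$ are
the worlds $f(w,s)$, and $p$ holds at $w$ if $(\st(w),c(w))\in p$. The plan
\emph{satisfies} $\phi$ if $\phi$ holds throughout the image of $f_0$.

\begin{lemma}\label{lem:plan}
From a plan one can compute a finite-state protocol that implements exactly the
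sentences that the plan satisfies.
\end{lemma}

\begin{proof}
By induction on time we define a protocol $P'$ and a map $g$ from its histories
to $\Lambda$, such that $g$ is a morphism on the histories of each time. At
time $0$, let $g=f_0$. Given $g$ at time $t$, put $P'(h)=c(g(h))$. This respects
the agents' information, since $g$ maps views to views. The extensions $hs$ of
$h$ then correspond exactly to the worlds $(g(h),s)$ of $\Lambda\cdot c$, and
we put $g(hs)=f(g(h),s)$. Since $g([h]_G)=[g(h)]_G$, the map
$h's'\mapsto(g(h'),s')$ sends $[hs]_G$ onto $[(g(h),s)]_G$. The morphism $f$
sends this class onto $[g(hs)]_G$, which completes the induction.

Agent $i$ needs to remember only the view $[g(h)]_{\{i\}}$ of $\Lambda$. This
view determines its action. Together with the next observation $O_i(s)$, it
determines $[(g(h),s)]_{\{i\}}$ and hence $[g(hs)]_{\{i\}}$. So $P'$ is
finite-state.

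Finally, $g$ preserves propositions, and for every relation $R$ of the logic it
maps the $R$-successors of $h$ onto those of $g(h)$. Its graph is thus a
bisimulation, and $\mu$-calculus sentences are invariant under bisimulation.
\end{proof}

\subsection{Ordering Configurations}

We use the following standard facts about better-quasi-orders, or \emph{bqos}
\cite{NW68,Milner85,Marcone01}. The definition itself will not be needed.
\begin{enumerate}
\item[(B1)] Every infinite sequence $x_0,x_1,\dots$ in a bqo has $i<j$ with
$x_i\leq x_j$.
\item[(B2)] Well-orders, and finite sets under equality, are bqos. Finite
products, finite disjoint unions and subsets of bqos are bqos.
\item[(B3)] If $Q$ is a bqo, so is the set of finite sequences over $Q$, where
$\bar x\leq\bar y$ if $\bar x$ is termwise below a subsequence of $\bar y$.
\item[(B4)] If $Q$ is a bqo, so is the set of finite subsets of $Q$, where
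$X\leq Y$ if every element of $Y$ is above some element of $X$.
\end{enumerate}
The analogue of (B4) fails for well-quasi-orders, which is why we need the
stronger notion.

\begin{lemma}\label{lem:order}
Let $L$ be a bqo and $k$ a number. Let $H_0,H_1,\dots$ be connected
configurations with no chain longer than $k$, with labellings $\rho_j:H_j\to
L$. Then there are $i<j$ and a morphism $f:H_j\to H_i$ such that
$\rho_i(f(w))\leq\rho_j(w)$ for all $w\in H_j$.
\end{lemma}

\begin{proof}
We first order the finite trees of bounded height whose nodes carry labels from
a bqo. The children of each node are listed in some order, and the subtrees
rooted at the children of the root are called principal. By induction on the
height bound, define $T\preceq T'$ to hold if
\begin{enumerate}
\item[(a)] the root label of $T$ is at most that of $T'$;
\item[(b)] the sequence of principal subtrees of $T$ is termwise $\preceq$ a
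subsequence of that of $T'$;
\item[(c)] each principal subtree of $T'$ is $\succeq$ some principal subtree of
$T$.
\end{enumerate}
By (B2)--(B4) and induction, $\preceq$ is a bqo.

If $T\preceq T'$, there is a map $g:T'\to T$ that sends root to root, maps the
children of each node $x$ \emph{onto} the children of $g(x)$, and never
increases a label. Indeed, send the principal subtrees selected in (b) to their
partners, send the remaining ones to subtrees supplied by (c), and continue
inductively. Such a map preserves distance from the root, and maps the subtree
at $x$ onto the subtree at $g(x)$.

Now let $H$ be one of the configurations, with labelling $\rho$. Form the graph
on its views in which distinct intersecting views are adjacent, and take a
depth-first spanning tree. Each branch is a chain, so has at most $k$ nodes.
Every edge of the graph joins an ancestor to a descendant. The $n$ views of a
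world $w$ are pairwise adjacent, so they lie on one branch. Attach $w$ as a new
leaf below the lowest of them, and label it with
\[
\bigl(\st(w),\ d_1(w),\dots,d_n(w),\ \rho(w)\bigr),
\]
where $d_i(w)$ is the distance from the root to agent $i$'s view of $w$. Labels
are compared by the order of $L$ in the last coordinate and by equality in the
others. The views receive a separate label, comparable only with itself.

For nonempty $G$, let $x$ be the lowest of the views of $w$ that belong to
agents in $G$. Then
\begin{equation}\label{eq:class}
[w]_G=\{w' : w'\text{ is a world below $x$, and } d_i(w')=d_i(w)\text{ for all }
i\in G\}.
\end{equation}
To see this, note that a world $w'\sim_G w$ has the same $G$-views as $w$, and
so belongs to the right hand side. Conversely, a world below $x$ has the same
ancestors as $w$ down to $x$, and among these the numbers $d_i$ identify its
$G$-views.

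By (B1) there are $i<j$ such that the tree of $H_i$ is $\preceq$ the tree of
$H_j$. The resulting map $g$ sends worlds to worlds, preserves $\st$ and the
numbers $d_1,\dots,d_n$, and does not increase the label in $L$. With $w$ and
$x$ as above, $g(x)$ is the lowest $G$-view of $g(w)$, and $g$ maps the subtree
at $x$ onto the subtree at $g(x)$. By (\ref{eq:class}), $g([w]_G)=[g(w)]_G$.
The restriction of $g$ to worlds is the required morphism.
\end{proof}

\subsection{Finite-State Implementations}

We recall the characterization of truth by ordinal signatures
\cite{SE89,EJ91,Wal01}. The evaluation game of a sentence $\phi$ on a Kripke
structure is a parity game between Verifier and Refuter. Its positions are the
pairs $(w,\psi)$ with $w$ a world and $\psi$ a subformula of $\phi$. From
$(w,[R]\psi)$ or $(w,\langle R\rangle\psi)$, play moves to $(w',\psi)$ for an
$R$-successor $w'$ of $w$. All other moves change only the formula. The owner
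and the priority of a position depend only on the formula.

A \emph{signature} is a tuple of ordinals, of a fixed length depending on
$\phi$. Signatures are ordered lexicographically, with an additional greatest
element $\top$. For each $\psi$ there is a relation $x\lhd_\psi y$, which
requires $x,y\neq\top$ and compares prefixes of a fixed length
lexicographically, strictly if the priority of $\psi$ is odd. In particular,
\begin{equation}\label{eq:mono}
x'\leq x\ \text{ and }\ x\lhd_\psi y\quad\text{imply}\quad x'\lhd_\psi y .
\end{equation}
A \emph{measure} is a map $\rho$ from positions to signatures or $\top$ that
satisfies the following whenever $\rho(w,\psi)\neq\top$. If $\psi$ is a
proposition, it holds at $w$. Otherwise $\rho(z)\lhd_\psi\rho(w,\psi)$ holds
for some successor position $z$ if Verifier moves, and for all of them if
Refuter moves. The signature theorem states that, in every Kripke structure,
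\begin{enumerate}
\item[(S1)] if $\rho$ is a measure and $\rho(w,\phi)\neq\top$, then $\phi$
holds at $w$;
\item[(S2)] some measure has $\rho(w,\phi)\neq\top$ at all worlds $w$ where
$\phi$ holds.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct a plan that satisfies $\phi$. Let $\rho$ be the measure on
$\I(E,P)$ given by (S2). Label each history $h$ with the vector
$\rho(h)=(\rho(h,\psi))_\psi$. Ordered coordinatewise, these vectors lie in a
finite product of well-orders, which is a bqo.

By perfect recall, deleting the last state from the histories of a component of
time $t+1$ gives histories in a single component of time $t$, its
\emph{parent}. The components thus form a finitely branching forest with
finitely many roots. If $c$ is the move that $P$ makes on a component $H$, then
the children of $H$ are the components of $H\cdot c$, where we identify $(h,s)$
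with $hs$.

Call a component $H'$ \emph{redundant} if its time is greater than $T$ and
there is a morphism $f_{H'}$ from $H'$ to one of its proper ancestors with
$\rho(f_{H'}(h))\leq\rho(h)$ for all $h\in H'$.

Every infinite branch of the forest contains a redundant component. For, by
K\"onig's lemma, some run passes through all the components of the branch.
Since $P$ is shallow, there is a number $k$ such that infinitely many of these
components have no chain longer than $k$. Apply Lemma~\ref{lem:order} to those
of them whose time is greater than $T$.

By K\"onig's lemma again, only finitely many components are neither redundant
nor below a redundant component. Let $\Lambda$ be their disjoint union, and $c$
the move that $P$ makes on it. The roots belong to $\Lambda$, so we may take
$f_0$ to be the inclusion. Each component of $\Lambda\cdot c$ is a child of a
component of $\Lambda$. If it belongs to $\Lambda$, let $f$ be the identity on
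it. Otherwise it is a redundant component $H'$, all of whose proper ancestors
belong to $\Lambda$, and we let $f$ be $f_{H'}$ on it. This defines a plan, and
\begin{equation}\label{eq:down}
\rho(f(hs))\leq\rho(hs)\quad\text{for all } hs\in\Lambda\cdot c .
\end{equation}

We check that the restriction of $\rho$ is a measure on the Kripke structure of
this plan. Since $\Lambda$ is a union of components, propositions and epistemic
successors are the same as in $\I(E,P)$. The only change to the game is that a
move along $\nxt$ to $(hs,\psi)$ now leads to $(f(hs),\psi)$. By
(\ref{eq:mono}) and (\ref{eq:down}), every inequality that held for the old
move holds for the new one. So the plan satisfies $\phi$, by (S1), and
Lemma~\ref{lem:plan} gives a finite-state implementation.

No component of time at most $T$ is redundant. Hence the map $g$ of
Lemma~\ref{lem:plan} is the identity up to time $T$, and the new protocol
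agrees with $P$ up to that time.
\end{proof}

\subsection{Deciding Realizability}

We begin with upper bounds. A \emph{safety} sentence is one with no occurrence
of $\mu$. Safety sentences may use $A\Box$, $E\Box$, knowledge, negated
knowledge of state properties, and common knowledge. The following algorithms
need no bound on the depth as input.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item There is an algorithm that, given $E$ and $\phi$, halts with a
finite-state implementation whenever $\phi$ has a shallow implementation, and
halts only with a correct implementation. Hence realizability in shallow
environments is recursively enumerable.
\item Realizability of safety sentences in shallow environments is decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), enumerate all plans and model check each one against $\phi$. The proof
of Theorem~\ref{thm:main} shows that the search succeeds, and
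Lemma~\ref{lem:plan} supplies the protocol.

For (2), it remains to enumerate the unrealizable instances. The negation of a
safety sentence $\phi$ contains no $\nu$, so Verifier loses every infinite play
of its evaluation game. That game is finitely branching. Hence, if $P$ does not
implement $\phi$, Verifier has a winning strategy for $\neg\phi$ from some
initial history that visits only histories up to some time $t$. Say that $P$ is
then \emph{refuted by time $t$}. This is a decidable property of the actions of
$P$ up to time $t$. By K\"onig's lemma, if every protocol is refuted by some
time, then there is one time by which all are refuted. We search for such a
time.
\end{proof}

In the presence of liveness, the search in part (1) cannot be turned into a
decision procedure. For specifications with knowledge this follows from
\cite{MW05}. We now show that it is so already for LTL, once the depth is
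allowed to be a small constant and the information is not hierarchical.

\begin{theorem}\label{thm:ltl}
There is a two-agent environment $E^*$, in which every history of every
protocol has depth at most $15$, such that the halting problem many-one reduces
to realizability of LTL formulas in $E^*$.
\end{theorem}

\begin{proof}
The idea is to have one agent write out configurations of a Turing machine, one
per round, while the other carries a tape position from each round to the next.
A liveness condition forces the positions eventually to be carried without
error.

Fix a Turing machine $M$ whose halting problem is complete for the recursively
enumerable sets, and code its configurations as words over an alphabet
$\Delta$. Let $F$ be the length-preserving map on $\Delta^+$ that performs one
step, with a head that leaves the word disappearing. Each letter of $F(x)$ is
determined by the letter of $x$ in the same position and its neighbours, if
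any. Given an input $u$, call a word \emph{initial} if it is the starting
configuration on $u$ padded with blanks, and \emph{halted} if it contains a
halting state. Then $M$ halts on $u$ just when $F^k(x)$ is halted for some
initial $x$ and some $k$.

\emph{The environment.} The agents are the \emph{auditor} and the
\emph{carrier}. Their actions have no effect on the state. The carrier's action
is a bit. The auditor's action consists of a bit, a letter of $\Delta$, and a
flag that it may raise.

The states are a sink $\sink$ and triples $(m,\mathit{start},\mathit{bell})$,
where the \emph{mode} $m$ is $\idle$, $\fst$ or $\snd$, and the other entries
are bits. A state with $\mathit{start}=1$ begins a \emph{round}. The initial
state is $(\idle,1,0)$. In mode $m$ the environment may continue the round, by
moving to $(m,0,0)$ or $(m,0,1)$, or it may end the round. Ending it leads to
$(\idle,1,0)$ or $(\fst,1,0)$ if $m=\idle$, to $(\snd,1,0)$ if $m=\fst$, and to
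$\sink$ if $m=\snd$.

Both agents observe $\mathit{start}$, and whether the state is $\sink$. The
carrier observes the bell, but not the mode. The auditor observes the mode, and
observes the bell only when the mode is not $\idle$.

\emph{Its depth.} All histories in a component have the same round boundaries,
and reach $\sink$ at the same time or not at all. If they have reached it, the
carrier's view determines the auditor's, and chains have length at most $3$.
Otherwise arrange the views in a tree, as follows.
\begin{itemize}
\item The root is the auditor's unique view in mode $\idle$.
\item Its views in mode $\fst$ are determined by the bells of the current
round, and are children of the root.
\item Its views in mode $\snd$ are determined by the bells of the last two
rounds. Each is a child of the view in mode $\fst$ that agrees with it.
\item Each view of the carrier is a child of the lowest view of the auditor
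that agrees with it.
\end{itemize}
This tree has at most four levels, and every edge of the graph of views joins
an ancestor to a descendant. A chain visits the root at most once, and each of
the remaining pieces stays in one principal subtree. By induction its length is
at most $2^4-1$.

\emph{The specification.} Call a run \emph{regular} if its mode is always
$\idle$ and its rounds end exactly at the steps at which the auditor raises its
flag. The auditor hears no bells on such runs, so they all have the same rounds
and the same actions of the auditor. Number the positions of round $r\geq1$ by
$0,\dots,N_r$, and let $x_r$ be the word that the auditor writes at positions
$1,\dots,N_r$.

A regular run is \emph{simple} if the bell rings exactly once in each round
$r$, at a position $j_r\in[1,N_r]$. The \emph{mark} of a round is the first
position, if any, at which the carrier plays $1$. Round $r$ is \emph{late} if
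the mark precedes position $j_r-1$, \emph{exact} if the mark is at $j_r-1$, and
\emph{early} otherwise. We require the following.
\begin{enumerate}
\item[(C1)] In mode $\snd$, the two agents play the same bit.
\item[(C2)] A regular run has infinitely many rounds, all with $N_r\geq1$.
Infinitely many $x_r$ are halted, and if $x_r$ is halted then $x_{r+1}$ is
initial.
\item[(C3)] On a simple run, for $r\geq3$: if $j_r=N_r$, then round $r$ is not
early. If round $r$ is exact and $x_{r-1}$ is not halted, then letter $j_r$ of
$x_r$ equals letter $j_{r-1}$ of $F(x_{r-1})$.
\item[(C4)] On a simple run with only finitely many late rounds, or only
finitely many early rounds, all but finitely many rounds are exact.
\end{enumerate}
These are first-order conditions on the sequence of states and actions. By
Kamp's theorem \cite{Kamp68} they are expressed by an LTL formula $\phi_u$,
computable from $u$.

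\emph{If $M$ halts on $u$, then $\phi_u$ is realizable.} Take an initial $x$
and the least $k$ such that $F^k(x)$ is halted. In mode $\idle$ the auditor
writes $x,F(x),\dots,F^k(x)$ cyclically, one word per round, and raises its
flag at position $|x|$. The carrier plays $1$ at position $p$ just when the
bell rang at position $p+1$ of the previous round. In mode $\snd$ the auditor
has heard those bells, and plays the same bit. Conditions (C1) and (C2) hold.
On a simple run, round $r\geq2$ is early, exact or late according as $j_r$ is
less than, equal to or greater than $j_{r-1}$. This gives (C3). It also gives
(C4), since an eventually monotone sequence in $[1,|x|]$ is eventually
constant.

\emph{If $\phi_u$ is realizable, then $M$ halts on $u$.} By
Theorem~\ref{thm:main} we may take a finite-state implementation. On regular
runs the auditor's observations are determined by its own flags, so its
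behaviour is ultimately periodic. By (C2), the numbers $N_r$ are therefore
bounded.

Let $r\geq3$. The carrier cannot distinguish a history of a simple run, ending
in round $r$, from the history with the same bells whose modes in rounds $r-1$
and $r$ are $\fst$ and $\snd$. By (C1), its bits in round $r$ thus depend only
on $r$, on $j_{r-1}$, and on the bells heard so far in round $r$. For
$j\in[1,N_{r-1}]$, define $g_r(j)$ to be one more than the position of the mark
in round $r$ when $j_{r-1}=j$ and $j_r=N_r$. By (C3), $g_r(j)$ exists and lies
in $[1,N_r]$. On every simple run, round $r$ is early, exact or late according
as $j_r$ is less than, equal to or greater than $g_r(j_{r-1})$. Moreover, every
sequence of positions $j_r\in[1,N_r]$ occurs on a simple run.

Let $A(p)$ be the following statement: for all large $r$, we have $N_r\geq p$,
and $g_r(j)=j$ for $j\leq p$, and $g_r(j)>p$ for $p<j\leq N_{r-1}$. Clearly
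$A(0)$ holds. Assume $A(p)$, and suppose that $N_r>p$ for infinitely many $r$.
We prove $A(p+1)$ in three steps.
\begin{enumerate}
\item For large $r$, if $N_{r-1}>p$ then $N_r\geq g_r(p+1)>p$. So $N_r>p$ for
all large $r$.
\item Consider a simple run with $j_r=p+1$ for all large $r$. By $A(p)$, only
finitely many of its rounds are late. By (C4), $g_r(p+1)=p+1$ for all large
$r$.
\item Suppose that for infinitely many $r$ there is $j>p+1$ with $g_r(j)=p+1$.
Select infinitely many such $r$, all large and no two consecutive. Ring the
bell at the corresponding $j$ in each round $r-1$, and at $p+1$ in all other
large rounds. The rounds $r-1$ are late and all other large rounds are exact.
This contradicts (C4).
\end{enumerate}
Since the $N_r$ are bounded, the induction must stop. So there is $N$ such
that, for all large $r$, we have $N_r=N$ and $g_r$ is the identity. Applying
(C3) to the simple runs with eventually constant $j_r$ gives $x_r=F(x_{r-1})$
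for all large $r$ for which $x_{r-1}$ is not halted. By (C2), the words $x_r$
therefore include an iteration of $F$ from an initial word to a halted one.
Hence $M$ halts on $u$.
\end{proof}

Combining the upper and lower bounds gives the exact degree of the problem.

\begin{cor}
In $E^*$, every realizable sentence has a finite-state implementation, and
realizability is complete for the recursively enumerable sets, both for LTL and
for the epistemic $\mu$-calculus. No computable function of a realizable LTL
formula bounds the number of states in its smallest implementation.
\end{cor}

\begin{proof}
The first sentence follows from Theorems~\ref{thm:main}--\ref{thm:ltl}. A
computable bound would let us decide realizability by model checking finitely
many finite-state protocols.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close by comparing these results with earlier work and noting what they
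leave open.

The closest work is the retraction theorem of Berwanger, Mathew and Ramanujam
\cite{BMR16}, to whom the idea of folding a distributed strategy along maps
that respect a progress measure is due. They treat $\omega$-regular objectives,
and obtain finite-state strategies when the epistemic states remain bounded.
Here the components may grow without bound, the specification may contain
knowledge, and it is enough for the depth to be small infinitely often. The use
of components as the states of a construction goes back to Berwanger, Kaiser
and Puchala \cite{BKP11}, who identify them up to homomorphic equivalence and
assume observable objectives. Homomorphisms do not preserve negated knowledge,
which is the reason for our stronger morphisms. Recurring common knowledge of
the state \cite{BM17} is a condition of a different kind. It places no bound on
depth, and our theorem does not subsume that result.

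For specifications with knowledge, van der Meyden and Wilke \cite{MW05} solve
synthesis in broadcast environments, and reduce specifications that are
positive in the knowledge operators to temporal ones. Belardinelli et al.\
\cite{BLMR17} treat public actions. Maubert and Murano \cite{MM18} obtain
decidability in hierarchical systems when agents do not know the strategies in
use. Theorem~\ref{thm:main} needs none of these restrictions, but in return it
gives only semi-decidability, and Theorem~\ref{thm:ltl} shows that this loss is
unavoidable.

Graphs without long paths are those of bounded treedepth \cite{NO12}. Ding
\cite{Ding92} showed that they are well-quasi-ordered by the induced subgraph
relation, and Meyer \cite{Meyer08} used an ordering of this kind to verify
mobile processes. Lemma~\ref{lem:order} is a counterpart in which the extra
parts of the larger structure must also be mapped into the smaller one. The
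plan of the proof of Theorem~\ref{thm:ltl}, which guesses a space bound and
arranges for errors to stop eventually, follows Mayr's arguments for lossy
counter machines \cite{Mayr03}.

We have proved a converse to Theorem~\ref{thm:main} only for memoryless
environments. We do not have a characterization of all environments in which
finite memory suffices. It would also be useful to know exactly which shallow
environments have decidable LTL synthesis, a class that includes the
hierarchical ones and excludes $E^*$. Finally, our specifications treat the
whole protocol as known. The logic of \cite{HM14} can also describe agents who
know only some of the strategies, and whether a finite-state theorem holds for
that richer language under perfect recall remains to be investigated.

\end{document}
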